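\documentclass[final,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textheight=235mm,textwidth=160mm,top=20mm,headsep=8mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Sharp rates for polynomial optimal design]{Semidefinite relaxations for polynomial optimal design: sharp convergence rates, uniformly in the degree}
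\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the moment-sum-of-squares hierarchy solves the optimal design problem for polynomial regressions of degree $d$. Under the Mangasarian--Fromovitz and constant rank conditions, and in particular on every full-dimensional polytope, the relaxation of order $k$ has relative error at most $C(d/k)^4$, where $C$ depends only on the constraints. This is optimal jointly in $d$ and $k$. It follows from a version of Putinar's theorem with the same bound. The quartic rate was previously known for linearly independent constraints, with no control on the degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex design theory}
Suppose that the response of an experiment with input $x$ has mean $\theta^\top\Phi(x)$. Here $\theta\in\R^p$ is unknown, $x$ ranges over a compact \emph{design space} $\X\subset\R^n$, and $\Phi=(\varphi_1,\dots,\varphi_p)$ consists of linearly independent polynomials of degree at most $d$. An (approximate) \emph{design} is a probability measure $\mu$ on $\X$, and its \emph{information matrix} is $\M(\mu)=\int\Phi\Phi^\top d\mu$. The $D$-optimal designs solve
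\begin{equation}\label{eq:ideal}
\rho=\max_\mu\ \log\det\M(\mu).
\end{equation}
One may also maximize any criterion which is positively homogeneous and isotonic for the Loewner ordering, such as Kiefer's $\phi_q$-criteria \cite{Kie}.

\subsection{State of the art}
De Castro, Gamboa, Henrion, Hess and Lasserre \cite{DC17,DC19} relax \eqref{eq:ideal}, for semi-algebraic $\X$, to a hierarchy of semidefinite programs with values $\rho_k\ge\rho$. They prove that the values, the information matrices and the Christoffel polynomials converge \cite[Theorem 4.4]{DC17}. That theorem gives no rate, and in their experiments the convergence is finite.

Rates come from degree bounds in Putinar's theorem \cite{Put}. After much work, including \cite{Ste,FF,BMP,BS,TT,HVZ,GKV}, the worst-case error for a \emph{fixed} polynomial was recently determined by Blomenhofer et al.\ \cite{BGH}, in an announcement supported by Lean certificates. It is of order
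\begin{itemize}
\item $k^{-4}$ when the gradients of the active constraints are linearly independent (LICQ);
\item $k^{-2}$ when the {\L}ojasiewicz exponent of the constraints is one;
\item $k^{-2}\log^4k$ in general.
\end{itemize}
Zhao and Gan \cite{ZG} also obtain the last rate, as well as the rate $k^{-4}$ on the torus. For a fixed regression model these upper bounds pass to $\rho_k-\rho$.

Two questions remain. First, the constants in these sharp results depend on the polynomial, or on its degree, in an unspecified way. So they do not say how the order $k$ must grow with $d$. Second, LICQ fails on every polytope which is not simple, such as the $\ell_1$-ball of $\R^3$, and there these results only give $k^{-2}$.

\subsection{Contribution}
Theorems \ref{th:putinar} and \ref{th:design} answer both questions. Assume the Mangasarian--Fromovitz condition and Janin's constant rank condition \cite{Jan}; they hold under LICQ and on all full-dimensional polytopes. We show that if $f$ has degree $d$ and $0\le f\le1$ on $\X$, then $f+C(d/k)^4$ has a Putinar certificate of order $k$ for all $k\ge Cd$, where $C$ depends only on the constraints. Hence
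\[
0\le\frac{\rho_k-\rho}{p}\le C\Big(\frac dk\Big)^4 .
\]
The order $k=O(d\,\varepsilon^{-1/4})$ thus gives relative accuracy $\varepsilon$, for every model and every criterion. Without constant rank the bound is $C(d/k)^2$. If only some other description of $\X$ satisfies the Mangasarian--Fromovitz condition, it is $C(d/k)^2\log^4k$.

Two-parameter models on the square show that $(d/k)^4$ is optimal. We also give a linear regression in $\R^3$ for which the values converge exactly at rate $k^{-4}$ and the information matrices exactly at rate $k^{-2}$. In particular, finite convergence can fail.

Our constants are not explicit. We do not obtain bounds uniform in $d$ for design spaces with no Mangasarian--Fromovitz description, such as those with cusps.

The proof has two ingredients. The first is that a polynomial bounded on $\X$ can be certified to be bounded, with a constant loss in both the bound and the degree. For this we lift the problem to a cube, in the spirit of \cite{TT,HVZ}, by means of the weighted integral formulas of Berndtsson and Andersson \cite{BA,And}. The second is an extension to constrained sets of the decomposition into squares of Fefferman and Phong \cite{FP}. The idea of approximating smooth squares by polynomial ones appears in \cite{BR}. As \cite{BGH} contains no written proofs, we make no claim about how far the methods overlap under LICQ.

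\subsection{Outline of the paper}
Section \ref{sec:setting} fixes the setting. Sections \ref{sec:bounded} and \ref{sec:smooth} supply the two ingredients. The main theorems are stated and proved in Section \ref{sec:main}, and the examples of Section \ref{sec:examples} show that they are sharp.

\section{Polynomial optimal design and its relaxations}\label{sec:setting}

\subsection{Design spaces}
Let $\R[x]_d$ be the space of polynomials of degree at most $d$. Throughout,
\[
\X=\{x\in\R^n: g_1(x)\ge0,\dots,g_m(x)\ge0\}
\]
has nonempty interior, and one of the polynomials $g_j$ has the form $R^2-|x|^2$. We put $g_0=1$, $g_J=(g_j)_{j\in J}$ and $\|f\|=\max_\X|f|$. The Chebyshev polynomials are denoted by $T_l$. The letters $C,c$ denote positive constants which may change from line to line and never depend on $d$ or $k$.

\begin{defn}
For $a\in\X$ let $A(a)=\{j:g_j(a)=0\}$. We consider two conditions.
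\begin{itemize}[leftmargin=12mm]
\item[(MF)] For every $a\in\X$ there is a vector $w$ with $\nabla g_j(a)\cdot w>0$ for all $j\in A(a)$.
\item[(CR)] For every $a\in\X$ and $J\subseteq A(a)$, the rank of $(\nabla g_j(x))_{j\in J}$ is constant for $x\in\R^n$ near $a$.
\end{itemize}
\end{defn}

Both hold under LICQ. Both also hold when the ball constraint is never active and the other $g_j$ are nonzero affine functions.

\subsection{The SDP approximation scheme}
Let $Q_k$ be the cone of sums $\sum_{j=0}^m\sigma_jg_j$, where each $\sigma_j$ is a sum of squares (SOS) and $\deg\sigma_jg_j\le2k$. Put $Q=\bigcup_kQ_k$. By Putinar's theorem \cite{Put}, $Q$ contains every polynomial which is positive on $\X$.

Let $\LL_k$ be the compact convex set of linear forms $L$ on $\R[x]_{2k}$ with $L(1)=1$ and $L\ge0$ on $Q_k$. Since $\X$ has nonempty interior, $Q_k$ is closed \cite[Section 4.1]{Mar}. Hence, for $h\in\R[x]_{2k}$,
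\begin{equation}\label{eq:dual}
h\in Q_k\iff L(h)\ge0\ \text{ for all }L\in\LL_k.
\end{equation}
With $\M(L)=L(\Phi\Phi^\top)$, the relaxation of order $k\ge d$ is
\begin{equation}\label{eq:sdp}
\rho_k=\max_{L\in\LL_k}\ \log\det\M(L).
\end{equation}
By strict concavity, \eqref{eq:ideal} and \eqref{eq:sdp} have unique optimal matrices $\M_\star$ and $\M_k$. The associated \emph{Christoffel polynomials} are $p_\star=\Phi^\top\M_\star^{-1}\Phi$ and $p_k=\Phi^\top\M_k^{-1}\Phi$. First-order optimality and \eqref{eq:dual} give
\begin{equation}\label{eq:kw}
p_\star\le p\ \text{ on }\X,\qquad p-p_k\in Q_k.
\end{equation}
When $\Phi$ lists all monomials of degree at most $d$ and $k=d+\delta$, problem \eqref{eq:sdp} is that of \cite[Section 4]{DC17}, and the entries of $\M_k$ are the optimal moments considered there.

\section{Certificates for bounded polynomials}\label{sec:bounded}

Rescaling $x$ and the $g_j$, we may assume that $\X\subset[-\frac12,\frac12]^n$ and $\|g_j\|\le\frac14$ for $1\le j\le m$. Put $N=n+m$ and
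\[
q=(q_1,\dots,q_N)=(x_1,\dots,x_n,1-2g_1,\dots,1-2g_m).
\]
Define $\G$ on $\CC$ by $\G(\cos\psi)=|\im\psi|$. Bernstein's inequality says that a univariate polynomial $h$ of degree at most $k$ satisfies $|h(\tau)|\le e^{k\G(\tau)}\max_{[-1,1]}|h|$. For $\zeta\in\CC^n$ let $V(\zeta)=\sum_{i=1}^N\G(q_i(\zeta))$.

\subsection{Growth away from the design space}
We use polynomial curves inside $\X$, as in \cite{PP}.

\begin{lem}\label{lem:growth}
Assume \textup{(MF)}. There is $\Lambda\ge1$ such that $|h(\zeta)|\le\|h\|\,e^{\Lambda kV(\zeta)}$ for all $k\ge1$, $h\in\R[x]_k$ and $\zeta\in\CC^n$.
\end{lem}

\begin{proof}
Put $\eta=V(\zeta)$. As $\X$ contains a cube, Bernstein's inequality in each variable gives $|h(\zeta)|\le C^ke^{k\eta}\|h\|$. This suffices when $\eta$ is bounded below. If $\eta=0$ then $\zeta\in\X$. So let $\eta>0$ be small.

Write $\zeta=a+\ii b$. Then $|a|\le C$, $|b|\le C\eta$, and $g_j(\zeta)=(u_j+\ii v_j)^2$ with $u_j,v_j$ real and $|v_j|\le C\eta$. Taylor's formula at $a$ yields
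\[
g_j(a)\ge u_j^2-C\eta^2,\qquad|\nabla g_j(a)\cdot b|\le C\eta(|u_j|+\eta).
\]
By (MF) and compactness there is $c_0>0$, independent of $\zeta$, and a unit vector $w$ such that $\nabla g_j(a)\cdot w\ge c_0$ whenever $g_j(a)\le c_0$. The curve
\[
\gamma(\tau)=a+\tau b/\eta+K(\tau^2+\eta^2)w
\]
satisfies $\gamma(\ii\eta)=\zeta$. Let $\tau$ be real and $\lambda=(\tau^2+\eta^2)^{1/2}\le1/K$. If $g_j(a)\le c_0$, then
\[
g_j(\gamma(\tau))\ge u_j^2-C\lambda|u_j|+(Kc_0-C)\lambda^2
\]
with $C$ independent of $K\ge1$. Fix $K$ so large that this is nonnegative. The other constraints stay positive for small $\lambda$. Thus $\gamma([-\tau_0,\tau_0])\subset\X$ for a fixed $\tau_0>0$. Bernstein's inequality for $h\circ\gamma$ gives $|h(\zeta)|\le\|h\|e^{2k\eta/\tau_0}$.
\end{proof}

\subsection{Extension to a cube}
Fix $k\ge1$. For $t\in[-1,1]$ and $\tau\in\CC$ write $t=\cos\theta$ and $\tau=\cos\psi$ with $\theta,\re\psi\in[0,\pi]$. Set
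\[
\omega(t)=k^{-1}\sin\theta+k^{-2},\qquad\Delta=1+k|\psi-\theta|,\qquad\G=\G(\tau).
\]
We have the elementary bounds, for integers $K\ge1$,
\begin{equation}\label{eq:sin}
\Big|\sin\frac{\psi\pm\theta}2\Big|\ge c|\psi-\theta|,\qquad
\Big|\sin\frac{\psi+\theta}2\Big|\ge c\sin\theta,\qquad
\Big|\frac{\sin Ku}{\sin u}\Big|\le\frac{2e^{K|\im u|}}{K^{-1}+|\sin u|}.
\end{equation}
The identity $t-\tau=2\sin\frac{\psi+\theta}2\sin\frac{\psi-\theta}2$ and the mean value inequality give
\begin{equation}\label{eq:dist}
c\,\G\,(\G+\sin\theta)\le|\tau-t|\le\Delta^2e^{\G}\omega(t).
\end{equation}
Put $D_\pm=(2k+1)^{-1}\sum_{|l|\le k}e^{\ii l(\psi\pm\theta)}$ and $\kappa=D_++D_--D_+D_-$. Being even in $\psi$ and in $\theta$, the function $\kappa$ is a real polynomial of degree at most $2k$ in each of $\tau$ and $t$. Moreover
\begin{equation}\label{eq:kappa}
\kappa(\tau,\tau)=1,\qquad|\kappa(\tau,t)|\le Ce^{4k\G}/\Delta,
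\end{equation}
the bound following from \eqref{eq:sin}.

\begin{lem}\label{lem:kernel}
Fix an integer $M\ge1$. There is a function $a(\tau,t)$, smooth in $\tau\in\CC$ and polynomial of degree at most $Ck$ in $t$, such that $a(\tau,\tau)=1$, the function $b=\partial_{\bar\tau}a/(t-\tau)$ is polynomial in $t$, and
\[
|a|+\omega(t)^2|b|\le C\Big(1+\frac{|\tau-t|}{\omega(t)}\Big)^{-M}e^{-\Lambda k\G(\tau)}\qquad(\tau\in\CC,\ t\in[-1,1]).
\]
\end{lem}

\begin{proof}
Let $T=T_K$, where $K$ is a large constant multiple of $k$, and take
\[
a=\kappa^{2M+1}\,\frac{1+\overline{T(\tau)}T(t)}{1+|T(\tau)|^2},\qquad\text{so that}\qquad
b=\kappa^{2M+1}\,\frac{\overline{T'(\tau)}}{(1+|T(\tau)|^2)^2}\,\frac{T(t)-T(\tau)}{t-\tau}.
\]
We have $1+|T(\tau)|^2\ge\cosh^2K\G$. From \eqref{eq:sin} and $\sin\theta+k^{-1}\le\Delta(|\sin\psi|+k^{-1})$ we get
\[
|T'(\tau)|\le\frac{C\Delta e^{K\G}}{\omega(t)},\qquad\Big|\frac{T(t)-T(\tau)}{t-\tau}\Big|\le\frac{Ce^{K\G}}{\omega(t)}.
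\]
Hence $|a|+\omega^2|b|\le C\Delta^{-2M}e^{(4(2M+1)k-K)\G}$. By \eqref{eq:dist}, any $K\ge(9M+4+\Lambda)k$ works.
\end{proof}

\begin{lem}\label{lem:extension}
Assume \textup{(MF)}. For $h\in\R[x]_k$ there is a real polynomial $E$ in $N$ variables, of degree at most $Ck$, such that $E\circ q=h$ and $|E|\le C\|h\|$ on $[-1,1]^N$.
\end{lem}

\begin{proof}
Let $\|h\|=1$ and $D=\max_i\deg q_i$. Apply Lemma \ref{lem:kernel} with $M=4nD+1$. The row vectors $H_i(\zeta,x)=\int_0^1\nabla q_i(x+\lambda(\zeta-x))\,d\lambda$ satisfy $H_i\cdot(\zeta-x)=q_i(\zeta)-q_i(x)$. For $t\in[-1,1]^N$ write $x=(t_1,\dots,t_n)$, $a_i=a(q_i(\zeta),t_i)$ and $b_i=b(q_i(\zeta),t_i)$. Define
\begin{equation}\label{eq:E}
E(t)=\pi^{-n}\sum_{|I|=n}\int_{\CC^n}h(\zeta)\prod_{i\notin I}a_i\prod_{i\in I}b_i\ \det H_I(\zeta,x)\ \overline{\det\nabla q_I(\zeta)}\ d\mathrm{vol}(\zeta),
\end{equation}
where $I\subseteq\{1,\dots,N\}$ selects the rows of the two matrices.

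\emph{The bound.} Put $\omega_i=\omega(t_i)$, so that $k^{-2}\le\omega_i\le2/k$. For $R\ge1$ let
\[
\Omega_R=\{\zeta\in\CC^n:|q_i(\zeta)-t_i|\le R\omega_i\text{ for all }i\}.
\]
If this set is nonempty, pick $\zeta_0\in\Omega_R$ and define a Hermitian norm by $|v|_0^2=\sum_i|\nabla q_i(\zeta_0)v|^2/\omega_i^2$. The first $n$ terms show that $|v|\le2|v|_0/k$.

The set $\Omega_R$ lies in a ball of centre $x$ and radius $CR/k$, on which each $\nabla q_i$ varies by at most $CR^{D-1}/k$. Since $\omega_i\ge k^{-2}$, we obtain for $\zeta\in\Omega_R$
\[
|H_i(\zeta,x)v|+|\nabla q_i(\zeta)v|\le CR^D\omega_i|v|_0,\qquad|\zeta-\zeta_0|_0\le CR^D.
\]
In coordinates which are orthonormal for $|\cdot|_0$, Hadamard's inequality now gives
\[
\int_{\Omega_R}|\det H_I|\,|\det\nabla q_I|\prod_{i\in I}\omega_i^{-2}\,d\mathrm{vol}\le CR^{4nD}.
\]
By Lemmas \ref{lem:growth} and \ref{lem:kernel}, the remaining factor $|h|\prod_{i\notin I}|a_i|\prod_{i\in I}\omega_i^2|b_i|$ is at most $C$ everywhere, and at most $CR^{-M}$ outside $\Omega_R$. Summing over $R=1,2,4,\dots$ shows that \eqref{eq:E} converges absolutely and that $|E(t)|\le C$. The integrand is a polynomial in $t$ of degree at most $Ck$, hence so is $E$.

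\emph{The identity.} This is a formula of Berndtsson--Andersson type \cite{BA}; we recall the argument in the language of \cite{And}. Fix $x\in\X$ and $t=q(x)$. Let $\iota$ be contraction with the vector field $2\pi\ii\sum_l(\zeta_l-x_l)\partial/\partial\zeta_l$. Then $\mathcal D=\iota-\bar\partial$ is an antiderivation with $\mathcal D^2=0$. Consider the smooth forms
\[
\beta_i=\frac{a_i-1}{2\pi\ii\,(q_i(\zeta)-t_i)}\,H_i\cdot d\zeta,\qquad
\gamma_i=1+\mathcal D\beta_i=a_i+\frac{b_i}{2\pi\ii}\,\overline{dq_i}\wedge(H_i\cdot d\zeta),
\]
and put $\Gamma_i=\gamma_1\wedge\dots\wedge\gamma_i$. Let $I_i$ be the integral of the $(n,n)$-part of $h\Gamma_i$. Then $I_N=E(t)$, while the Cauchy--Pompeiu formula in each variable gives
\[
I_n=\pi^{-n}\int h\,b_1\cdots b_n\,d\mathrm{vol}=h(x).
\]
For $n\le i<N$ we have $h\Gamma_{i+1}-h\Gamma_i=\mathcal D(h\Gamma_i\wedge\beta_{i+1})$, whose $(n,n)$-part is exact. The factors $\gamma_1,\dots,\gamma_n$ absorb the growth of $h$ and make all these forms $O(|\zeta|^{2n(D-1)-M})$ at infinity. Stokes' theorem gives $I_{i+1}=I_i$. Thus $E\circ q=h$ on $\X$, hence identically. Finally, replace $E$ by its real part.
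\end{proof}

\subsection{The certificate}
The next lemma uses a standard telescoping identity; compare \cite{GKV}.

\begin{lem}\label{lem:cube}
Let $E\in\R[t_1,\dots,t_N]_k$ satisfy $|E|\le1$ on $[-1,1]^N$. Then $C+E=\sigma_0+\sum_i(1-t_i^2)\sigma_i$ with SOS polynomials $\sigma_i$ of degree at most $Ck$.
\end{lem}

\begin{proof}
Let $\nu$ be the arcsine probability measure on $[-1,1]$ and $\mathcal K(u,t)=1+2\sum_{l=1}^{3k}T_l(u)T_l(t)$ its Christoffel--Darboux kernel. Put
\[
\alpha_u(t)=k^{N/2}\prod_i\kappa(u_i,t_i),\qquad\beta_u(t)=k^{-N/2}\prod_i\mathcal K(u_i,t_i).
\]
The reproducing property, applied to $u\mapsto E(u)\alpha_u(t)$, gives $E=\int E(u)\alpha_u\beta_u\,d\nu^{\otimes N}(u)$. Since $|E(u)|\le1$, the polynomial
\[
E+\frac12\int(\alpha_u^2+\beta_u^2)\,d\nu^{\otimes N}(u)
\]
is SOS. Each of the integrals of $\alpha_u^2$ and $\beta_u^2$ has the form $\prod_iW(t_i)$, where $W$ is SOS and $W\le C_0$ on $[-1,1]$. This follows from \eqref{eq:kappa} and from $\mathcal K(t,t)\le6k+1$, respectively. To conclude, write
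\[
C_0^N-\prod_iW(t_i)=\sum_iC_0^{N-i}\big(C_0-W(t_i)\big)\prod_{l<i}W(t_l)
\]
and apply the Markov--Luk\'acs theorem to $C_0-W$.
\end{proof}

For the second part of the next statement, and nowhere else, we use the following result (\cite[Theorem 1.1]{ZG}, \cite[Section 2.1]{BGH}). If $f\ge0$ on $\X$ is a fixed polynomial and $0<\eta\le1$, then $f+\eta\in Q_k$ for all $k\ge C_f\,\eta^{-1/2}\log^2(2/\eta)$.

\begin{prop}\label{prop:bounded}
Let $k\ge1$ and $h\in\R[x]_k$.
\begin{enumerate}[label=\alph*)]
\item If \textup{(MF)} holds, then $C\|h\|+h\in Q_{Ck}$.
\item If $\X$ has some description by finitely many polynomial inequalities which satisfies \textup{(MF)}, then $C\|h\|+h\in Q_{Ck\log^2(2k)}$.
\end{enumerate}
\end{prop}

\begin{proof}
a) We have $1-x_l^2\in Q$ and $1-g_j\in Q$ by Putinar's theorem. The identity $g(1-g)=g(1-g)^2+(1-g)g^2$ then shows that $1-q_i^2\in Q$ for all $i$. Apply Lemmas \ref{lem:extension} and \ref{lem:cube} and substitute $t=q(x)$.

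b) Build $q$ and $E$ from the other description; the lemmas did not use the ball constraint. Let $\lambda^2=1+k^{-2}$. By Bernstein's inequality, $|E|\le C\|h\|$ on $[-\lambda,\lambda]^N$. Apply Lemma \ref{lem:cube} on this larger cube, and note that $\lambda^2-q_i^2\in Q_{Ck\log^2(2k)}$ by the quoted result.
\end{proof}

\section{Smooth sums of squares under constraints}\label{sec:smooth}

\subsection{Decompositions and their cost}
In this subsection and the next, $g=(g_1,\dots,g_m)$ is any tuple of smooth functions, possibly empty. We introduce variables $s_j$ which stand for $\sqrt{g_j}$. A map $\Psi(x,s)$ has \emph{type} $0$ if it is even in every $s_l$. It has \emph{type} $j\ge1$ if it is odd in $s_j$ and even in the other $s_l$.

\begin{defn}
A \emph{decomposition} of $f$ on a set $U$, of order $M$ and \emph{cost} $K$, is a family of $C^M$ maps $\Psi_{j,r}$ from $\R^{n+m}$ to Euclidean spaces of arbitrary finite dimensions, indexed by $0\le j\le m$ and $r\in\{1,\frac12,\frac14,\dots\}$, with the following properties. The map $\Psi_{j,r}$ has type $j$, it satisfies $|\partial^\alpha\Psi_{j,r}|\le Kr^{2-|\alpha|}$ for $|\alpha|\le M$, and
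\begin{equation}\label{eq:dec}
f(x)=\sum_{j,r}|\Psi_{j,r}(x,s)|^2\qquad\text{whenever $x\in U$ and $s_l^2=g_l(x)$ for all $l$.}
\end{equation}
\end{defn}

Decompositions can be added, by concatenating the maps. They can be patched by a finite partition of unity $\sum_\nu\chi_\nu(x)^2=1$. If $G$ is smooth, then $G^2$ and $G^2g_j$ have decompositions on compact sets with a single term, obtained by cutting off $G$ or $s_jG$. The next lemma covers, among other things, changes of coordinates and the removal of constraints.

\begin{lem}\label{lem:subst}
Let $P$ be a smooth map, and suppose that $\tilde g_l\circ P=\sum_{j\ge1}G_{lj}g_j$ near a compact set $U$, where each $G_{lj}$ is either zero or smooth and positive. For every $M$ there is $M'$ such that a decomposition of order $M'$ of $\tilde f$ on $P(U)$, relative to $\tilde g$, yields one of order $M$ of $\tilde f\circ P$ on $U$, relative to $g$. The cost is multiplied by a factor which stays bounded when $P$, $g$ and the $\sqrt{G_{lj}}$ stay bounded in $C^M$ on a fixed neighbourhood of $U$.
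\end{lem}

\begin{proof}
Let $v_l$ be the vector with entries $v_{lj}=\sqrt{G_{lj}(x)}\,s_j$. When $s_j^2=g_j(x)$ for all $j$, we have $|v_l|^2=\tilde g_l(P(x))$. Replace a map $\Psi$ of type $0$ by $\Psi(P(x),|v_1|,|v_2|,\dots)$. Replace a map $\Psi$ of type $l\ge1$ by the maps
\[
\frac{v_{lj}}{|v_l|}\,\Psi(P(x),|v_1|,|v_2|,\dots),\qquad j=1,\dots,m,
\]
the $j$-th of which has type $j$. Multiply by a cutoff function, even in each $s_j$. Then \eqref{eq:dec} holds.

It suffices to check the derivative bounds with $P$ and the $v_l$ as independent variables. By scaling take $r=1$, and treat one $v_l$ at a time. For $|v_l|\ge1$ use the chain rule. For $|v_l|\le1$ use the fact that an even function of $\sigma$ is a smooth function of $\sigma^2$, and an odd one is $\sigma$ times such a function, with a finite loss of derivatives.
\end{proof}

\subsection{The local decomposition}
To obtain uniform constants we work with sequences.

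\begin{defn}
Let $g^i\to g$ in $C^\infty$ near a point $a$ with $g(a)\ge0$. Let $A=\{j:g_j(a)=0\}$, and for $J\subseteq A$ let $\rk J$ be the rank of $\nabla g_J(a)$. The sequence is \emph{regular at $a$} if some vector $w$ satisfies $\nabla g_j(a)\cdot w>0$ for all $j\in A$, and if, for large $i$, all $x$ in a fixed neighbourhood of $a$ and all $I\subseteq J\subseteq A$,
\begin{enumerate}[label=(\roman*)]
\item $\nabla g^i_J(x)$ has rank $\rk J$;
\item if $\rk I=\rk J$ and $g^i_I(x)=0$, then $g^i_J(x)=0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:local}
Let $(g^i)$ be regular at $a$. Suppose that, on a neighbourhood of $a$, $f^i\to f$ in $C^\infty$ and $f^i\ge0$ wherever $g^i\ge0$. Then for every $M$ there is a neighbourhood of $a$ on which, for all large $i$, $f^i$ has a decomposition of order $M$ relative to $g^i$, with cost bounded independently of $i$.
\end{prop}

We fix an even smooth function $\vartheta$, compactly supported in $(-1,1)$, with $\sum_{\nu\in\mathbb Z}\vartheta(\cdot-\nu)^2=1$.

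\begin{proof}
We use induction on $n+\ell$, where $\ell=\rk A$. Discard the constraints outside $A$. Choose $B\subseteq A$ with $|B|=\rk B=\ell$. Complete $y=g_B^i$ by fixed affine functions $z$, vanishing at $a$, to a convergent sequence of charts. By (i) and (ii), in these charts $g^i$ depends only on $y$ and vanishes at $y=0$. We work near the origin.

Give the variables $z$ weight $1$ and the variables $y$ weight $2$. Call $f$ \emph{flat} if all its Taylor coefficients of weight at most $3$ vanish at the origin.

\medskip\noindent\emph{Step 1: $f$ is not flat.}
Let $f_*$ be the part of lowest weight of its Taylor series. If $\nabla g_j(0)\cdot y>0$ for all $j$, then $f(\lambda^2y,\lambda z)\ge0$ for small $\lambda$, so $f_*(y,z)\ge0$ for all $z$. Such $y$ form a nonempty open set. A polynomial of weight $1$ or $3$ is odd in $z$, so $f_*$ has weight $0$ or $2$. This leaves three cases.

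\smallskip
a) $f(0)>0$. Write $f^i=(\sqrt{f^i})^2$.

\smallskip
b) $\nabla_zf(0)=0$ and, after a rotation of $z$, $\partial_{z_1}^2f(0)>0$. Write $z=(z_1,z')$ and solve $\partial_{z_1}f^i=0$ as $z_1=Z^i(y,z')$. Taylor's formula gives
\[
f^i=G^i\cdot(z_1-Z^i)^2+\tilde f^i(y,z'),\qquad\tilde f^i=f^i(y,Z^i,z'),
\]
where all functions converge in $C^\infty$ and $G^i\ge c$. The constraints do not involve $z$, so $\tilde f^i\ge0$ wherever $g^i\ge0$. Apply the induction hypothesis to $\tilde f^i$, and then Lemma \ref{lem:subst}.

\smallskip
c) $\nabla f(0)\ne0$, and $\nabla f(0)\cdot v\ge0$ whenever $\nabla g_j(0)\cdot v\ge0$ for all $j$. By strict complementarity in linear programming \cite{GT}, there are a nonempty $J\subseteq A$ and a vector $w$ such that
\[
\nabla f(0)=\sum_{j\in J}\lambda_j\nabla g_j(0)\ \text{ with all }\lambda_j>0,\qquad
\nabla g_J(0)w=0,\qquad\nabla g_l(0)\cdot w>0\ \ (l\notin J).
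\]
We shall retract onto the face $\{g_J^i=0\}$. Change coordinates to $(u,x')$, where $u=g^i_{B'}$ and $B'\subseteq J$ satisfies $|B'|=\rk B'=\rk J$. By (ii), $g_J^i$ vanishes on $\{u=0\}$. The vector $w$ has no $u$-component. Put
\[
\tilde f^i=f^i(0,\cdot),\qquad\tilde g^i_l=g^i_l(0,\cdot)\ \ (l\notin J),\qquad P^i(u,x')=x'+K\Big(\sum_{j\in J}g_j^i\Big)w .
\]
The sequence $(\tilde g^i)$ is regular at $0$. Indeed $w$ serves as its direction, and (i), (ii) follow from the same properties of $(g^i)$ for index sets containing $B'$. Also $\tilde f^i\ge0$ wherever $\tilde g^i\ge0$. So the induction hypothesis applies to $\tilde f^i$.

Suppose that $h^i\to h$ in $C^\infty$, that $h^i=0$ on $\{u=0\}$, and that $\nabla h(0)=\sum_J\mu_j\nabla g_j(0)$ with all $\mu_j>0$. Then $h^i-\sum_J\mu_jg_j^i=\sum_{b\in B'}u_be_b^i$, where the $e^i_b$ converge to functions vanishing at $0$. Hence $h^i=\sum_JG_j^ig_j^i$ near $0$, with convergent $G^i_j\ge c$.

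This observation applies to $f^i-\tilde f^i\circ P^i$, because $\nabla\tilde f(0)=0$. For a large constant $K$ it also applies to $\tilde g^i_l\circ P^i-g^i_l$, whose limit has gradient
\[
K(\nabla g_l\cdot w)\sum_{j\in J}\nabla g_j-\sum_{b\in B'}(\partial_{u_b}g_l)\nabla g_b
\]
at the origin. Therefore
\[
f^i=\tilde f^i\circ P^i+\sum_{j\in J}G^i_jg_j^i,\qquad\tilde g^i_l\circ P^i=g^i_l+\sum_{j\in J}G^i_{lj}g_j^i,\qquad G^i_j,G^i_{lj}\ge c .
\]
Lemma \ref{lem:subst} completes this case.

\medskip\noindent\emph{Step 2: $f$ is flat.}
We cut a neighbourhood of the origin into pieces on which, after rescaling, either Step 1 or the induction hypothesis applies.

\emph{The pieces.} Fix a small dyadic $r_0$. For dyadic $r\le r_0$ put
\[
H_r(z,s)=r^{-2}|s|^2+\sum_{|\alpha|+2|\beta|\le3}\Big(r^{|\alpha|+2|\beta|-4}\,\partial_z^\alpha\partial_y^\beta f^i(0,z)\Big)^2 .
\]
Then $4H_r\le H_{r/2}\le2^8H_r$. Wherever $H_r\le2^9$ we have $|\partial^\gamma H_r|\le C_\gamma r^{-|\gamma|}$, since the derivatives of $f^i$ of weight at least $4$ are bounded. By flatness there is $\epsilon>0$ such that $H_{r_0}\le1$ for $|z|,|s|\le\epsilon$ and large $i$.

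Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$. Set $\eta_r=\cos\chi(H_r)\,\sin\chi(H_{r/2})$. Then $\eta_r$ is supported in $\{2^{-8}\le H_r\le2\}$, and
\[
\eta_r^2=\cos^2\chi(H_r)-\cos^2\chi(H_{r/2}).
\]
So $\sum_r\eta_r^2=1$ for $|z|,|s|\le\epsilon$, except where $H_{r_0}=0$. If such an exceptional point has $s_j^2=g_j^i(y)$ for all $j$, then $y=0$ and $f^i(y,z)=0$, so it needs no attention. Now put
\[
\eta_{r,\nu}(z,s)=\eta_r(z,s)\prod_l\vartheta(z_l/r-\nu_l),\qquad\nu\in\mathbb Z^{n-\ell},
\]
and keep only the pairs $(r,\nu)$ whose support meets $\{|z|\le\epsilon\}$. The supports have bounded overlap, and $|\partial^\gamma\eta_{r,\nu}|\le C_\gamma r^{-|\gamma|}$.

\emph{Rescaling.} For such a pair define, on a large fixed ball,
\[
F(Y,Z)=r^{-4}f^i(r^2Y,r\nu+rZ),\qquad G(Y)=r^{-2}g^i(r^2Y).
\]
These functions are bounded in $C^\infty$, uniformly in $i,r,\nu$. For $F$, the derivatives of weight at least $4$ are bounded everywhere, and the others are bounded at one point because $H_r\le2$ there. Let $\mathcal S$ be the compact set of the points $(Y,Z)$ with $G(Y)\ge0$, $|Z|_\infty\le1$ and
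\begin{equation}\label{eq:shell}
2^{-8}\le\sum_jG_j(Y)+\sum_{|\alpha|+2|\beta|\le3}\big(\partial_Z^\alpha\partial_Y^\beta F(0,Z)\big)^2\le2 .
\end{equation}
On it $|Y|\le2$, because $Y=G_B(Y)$.

We claim that for large $i$ and all kept pairs, $F$ has a decomposition on $\mathcal S$ relative to $G$, with uniformly bounded cost. Otherwise there is a sequence of triples $(i,r,\nu)$ with $i\to\infty$ along which the least cost tends to infinity. Pass to a subsequence along which $r$, $F$ and $G$ converge. Let $(Y,Z)$ lie in the compact set $\mathcal S_\infty$ defined like $\mathcal S$ by the limit functions. Since $\nabla G(Y)=\nabla g^i(r^2Y)$ and $r_0$ is small, the sequence of tuples $G$ is regular at $(Y,Z)$.
\begin{itemize}
\item If $Y=0$, then \eqref{eq:shell} shows that the limit of $F$ is not flat at $(0,Z)$. Step 1 applies.
\item If $Y\neq0$, the active limit constraints have rank less than $\ell$. Indeed, if $|I|=\rk I=\ell$, then both $\nabla g_I(0)$ and $g_I$ are injective near $y=0$, so the limit of $G_I$ vanishes only at $Y=0$. The induction hypothesis applies.
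\end{itemize}
Patching finitely many neighbourhoods, we get decompositions of bounded cost on a neighbourhood of $\mathcal S_\infty$. This neighbourhood eventually contains $\mathcal S$, a contradiction.

\emph{Assembling.} Let $(\Psi^{r,\nu}_{j,\cdot})$ be the decompositions given by the claim. For dyadic $r'$, let $\Psi_{j,r'}$ be the concatenation, over the finitely many kept pairs with $r\ge r'$, of the maps
\[
r^2\,\eta_{r,\nu}(z,s)\ \Psi^{r,\nu}_{j,r'/r}\big((s_b^2/r^2)_{b\in B},\ z/r-\nu,\ s/r\big).
\]
It has type $j$. By bounded overlap,
\[
|\partial^\gamma\Psi_{j,r'}|\le Cr^{2-|\gamma|}(r'/r)^{2-|\gamma|}=C(r')^{2-|\gamma|}\qquad(|\gamma|\le M).
\]
Near the origin, when $s_j^2=g^i_j(y)$ for all $j$, the squared norms add up to $\sum\eta_{r,\nu}^2f^i=f^i$.
\end{proof}

\subsection{Polynomials of degree $d$}
We return to the constraints of $\X$, normalized as in Section \ref{sec:bounded}. The key point is that a polynomial of degree $d$ is smooth at scale $1/d$ in the variables $(x,s)$.

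\begin{prop}\label{prop:global}
Assume \textup{(MF)} and \textup{(CR)}. There are $d_0$ and $C$ with the following property. If $d\ge d_0$, $f\in\R[x]_d$ and $0\le f\le1$ on $\X$, then \eqref{eq:dec} holds with $U=\X$ for maps $\Psi_{j,r}$ of type $j$ such that
\begin{equation}\label{eq:scaled}
|\partial^\alpha\Psi_{j,r}|\le Cr^2(d/r)^{|\alpha|}\qquad(|\alpha|\le5).
\end{equation}
\end{prop}

\begin{proof}
For $a\in\X$ consider the open set
\[
\mathcal N(a)=\Big\{(x,s):|x-a|_\infty<2/d,\ \ \big||s_j|-\sqrt{g_j(a)}\big|<2/d\text{ for all }j\Big\}.
\]
It suffices to construct the maps on each $\mathcal N(a)$ with a uniform constant. Indeed, they can then be patched by the functions
\[
\prod_l\vartheta(dx_l-\nu_l)\prod_j\vartheta(d|s_j|-\nu'_j),\qquad\nu\in\mathbb Z^n,\ \nu'\in\mathbb Z_{\ge0}^m,
\]
whose squares add up to one and whose supports have bounded overlap.

If there are no such $d_0$ and $C$, the least admissible constant tends to infinity along some sequence $(d_i,a_i,f_i)$ with $d_i\to\infty$ and $a_i\to a$. Write $d=d_i$, $\gamma_j=g_j(a_i)$ and $A=A(a)$. Passing to a subsequence, we may assume that each $d^2\gamma_j$ is either bounded or tends to infinity. Let $A_0\subseteq A$ be the set of indices of the first kind. We may also order $A$, independently of $i$, so that $\gamma_j$ is nondecreasing. Then $A_0$ is an initial segment of $A$.

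Run through $A$ in this order, keeping an index whenever its gradient at $a$ is independent of the preceding ones. Call the resulting set $B$. Complete $y=g_B$ by affine functions $z$ to an analytic chart at $a$. By (CR), each $g_j$ with $j\in A$ is an analytic function of the $y_b$ with $b\le j$ alone, and it vanishes when they do. The same reasoning for any independent subset of $A$ shows that the constant sequence $g$ is regular at $a$. Introduce the coordinates
\[
Y_b=d^2y_b\ \ (b\in B\cap A_0),\qquad Y_b=\frac{d\,(y_b-\gamma_b)}{\sqrt{\gamma_b}}\ \ (b\in B\setminus A_0),\qquad Z=d\,(z-z(a_i)).
\]
If $(Y,Z)$ stays in a fixed complex ball and $i$ is large, the corresponding $\zeta\in\CC^n$ satisfies
\begin{equation}\label{eq:box}
|\zeta-a_i|\le C/d,\qquad|g_j(\zeta)-\gamma_j|\le C\big(d^{-1}\sqrt{\gamma_j}+d^{-2}\big)\quad(1\le j\le m).
\end{equation}
For $j\in A$ this uses $\gamma_b\le\gamma_j$ for $b\le j$, and for $j\notin A$ it uses $\gamma_j\ge c$. By the lower bound in \eqref{eq:dist}, $V(\zeta)\le C/d$. So Lemma \ref{lem:growth} shows that the $f_i$ are bounded on each complex ball in the coordinates $(Y,Z)$. A subsequence therefore converges in $C^\infty(\R^n)$.

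The functions $d^2g_j$, $j\in A_0$, depend only on the $Y_b$ with $b\in B\cap A_0$, and their gradients in these variables are $\nabla_yg_j$. Hence they converge to linear forms, and they form a regular sequence at every point where these forms are nonnegative. By \eqref{eq:box}, the other constraints are positive on each real ball for large $i$. Proposition \ref{prop:local} and patching now give decompositions of $f_i$ of order $5$ and bounded cost, relative to $(d^2g_j)_{j\in A_0}$, on any fixed ball in $(Y,Z)$.

Compose them with the map $(x,s)\mapsto(Y,Z,(d\,s_j)_{j\in A_0})$, in which $y_b$ is replaced by $s_b^2$. On $\mathcal N(a_i)$ this map is bounded and its derivatives of order $|\alpha|$ are $O(d^{|\alpha|})$. Types are preserved, and \eqref{eq:scaled} holds on $\mathcal N(a_i)$ with a bounded constant. This is a contradiction.
\end{proof}

\section{Asymptotics}\label{sec:main}

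\subsection{Degree bounds in Putinar's theorem}

\begin{thm}\label{th:putinar}
Let $\varepsilon(d,k)$ denote
\begin{enumerate}[label=\alph*)]
\item $C(d/k)^4$, if \textup{(MF)} and \textup{(CR)} hold;
\item $C(d/k)^2$, if \textup{(MF)} holds;
\item $C(d/k)^2\log^4k$, if $\X$ has some description by finitely many polynomial inequalities which satisfies \textup{(MF)}.
\end{enumerate}
In each case $C$ can be chosen, depending only on $g_1,\dots,g_m$, so that the following holds. For all $d\ge1$ and $k\ge2$ with $\varepsilon(d,k)\le1$, and every $f\in\R[x]_d$ which is nonnegative on $\X$,
\[
f+\varepsilon(d,k)\,\|f\|\in Q_k .
\]
\end{thm}

\begin{proof}
We may assume that $\|f\|=1$.

a) At the price of a larger $C$, assume $d\ge d_0$. Take the maps of Proposition \ref{prop:global} and let $l\ge d$. By Jackson's theorem on $[-1,1]^{n+m}$ there are polynomial maps $\Pi_{j,r}$ of degree at most $l$ with
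\[
|\Psi_{j,r}-\Pi_{j,r}|\le Cr^2\big(d/(rl)\big)^5 .
\]
The approximation is given by a linear integral operator, so $C$ does not depend on the dimension of the target space. After averaging over sign changes of $s$, the map $\Pi_{j,r}$ has type $j$. Substituting $g_i(x)$ for each $s_i^2$ then turns $|\Pi_{j,r}|^2$ into $g_j$ times an SOS polynomial. Let $\sigma\in Q_{Cl}$ be the sum of these polynomials over all $j$ and all $r\ge d/l$. Then
\[
\|f-\sigma\|\le C\sum_{r\ge d/l}r^4\Big(\frac d{rl}\Big)^5+C\sum_{r<d/l}r^4\le C\Big(\frac dl\Big)^4,
\]
the sums being over dyadic $r$. Proposition \ref{prop:bounded}\,a) for $f-\sigma$ gives $f+C(d/l)^4\in Q_{C'l}$. Take $l=\lfloor k/C'\rfloor$.

b) For $l\ge1$, the polynomial $T_l(u)^2-l^2(u-1)$ is nonnegative on $\R$, because $T_l(u)\ge1+l^2(u-1)$ for $u\ge1$. Hence $T_l(1-2f)^2+2l^2f$ is SOS. By Proposition \ref{prop:bounded}\,a), $C-T_l(1-2f)^2\in Q_{C'ld}$. Adding the two gives $f+C/(2l^2)\in Q_{C'ld}$. Take $l=\lfloor k/(C'd)\rfloor$.

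c) Argue as in b), using Proposition \ref{prop:bounded}\,b) and $l=\lfloor k/(C'd\log^2k)\rfloor$.
\end{proof}

Part a) also holds on the unit sphere, described by $\pm(1-|x|^2)\ge0$. Indeed, modulo $1-|x|^2$ we may take $f$ harmonic, and then the result for the ball applies by the maximum principle.

\subsection{Convergence of the design hierarchy}

\begin{thm}\label{th:design}
In any of the three cases of Theorem \ref{th:putinar}, let $\Phi$ consist of $p$ linearly independent polynomials of degree at most $d$. Let $k\ge2d$ satisfy $\varepsilon:=\varepsilon(2d,k)\le1$. Then the following hold.
\begin{enumerate}[label=\alph*)]
\item For every $L\in\LL_k$ there is a design $\mu$ with $\M(L)\preccurlyeq(1+\varepsilon)\M(\mu)$. So the relaxation overestimates the optimum of any positively homogeneous isotonic criterion by a factor of at most $1+\varepsilon$.
\item $0\le\rho_k-\rho\le p\log(1+\varepsilon)$.
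\item $\big\|(\M_\star^{-1/2}\M_k\M_\star^{-1/2})^{1/2}-I\big\|_F\le\sqrt{p\varepsilon}$, where $\|\cdot\|_F$ is the Frobenius norm.
\item $|\sqrt{p_\star}-\sqrt{p_k}|\le\sqrt{p\varepsilon}\,\sqrt{p_k}$ on $\R^n$.
\end{enumerate}
\end{thm}

\begin{proof}
a) Let $h\in\R[x]_{2d}$. Theorem \ref{th:putinar}, applied to $\max_\X h-h$, gives
\[
L(h)\le(1+\varepsilon)\max_\X h-\varepsilon\min_\X h .
\]
The right-hand side is the support function of the compact convex set of linear forms $(1+\varepsilon)\mu-\varepsilon\mu'$ on $\R[x]_{2d}$, where $\mu$ and $\mu'$ are designs. So $L$ agrees with one of them, and $\M(L)=(1+\varepsilon)\M(\mu)-\varepsilon\M(\mu')$.

b) Every design defines an element of $\LL_k$, so $\rho_k\ge\rho$. For the upper bound, take determinants in a).

c) Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $W=\M_\star^{-1/2}\M_k\M_\star^{-1/2}$. By a) and \eqref{eq:kw}, $\sum\lambda_i\le(1+\varepsilon)\int p_\star\,d\mu\le(1+\varepsilon)p$. By b), $\sum\log\lambda_i\ge0$. Hence
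\[
\sum_i\big(\sqrt{\lambda_i}-1\big)^2\le\sum_i(\lambda_i-1-\log\lambda_i)\le p\varepsilon .
\]

d) With $v=W^{-1/2}\M_\star^{-1/2}\Phi(x)$ we have $p_k(x)=|v|^2$ and $p_\star(x)=|W^{1/2}v|^2$. Apply c).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{An obstruction at a corner}
Baldi and Slot \cite{BS} used the corners of the square to bound the degree of Putinar certificates from below, and the sharp order for their example is given in \cite{BGH}. We need a version which tolerates perturbations. Let $Q_k^\square$ be the cone $Q_k$ for the constraints $1-x_1^2$ and $1-x_2^2$. Adding the constraint $3-|x|^2$ does not change it.

\begin{lem}\label{lem:corner}
Consider a sequence of integers $k$ and polynomials $F\in Q^\square_{Ck}$, written in the variables $X_l=k^2(1-x_l)$. Suppose that $F\le C(1+X_1+X_2)^2$ on $[-1,1]^2$, and that the second-order Taylor polynomials of $F$ at $X=0$ converge to a quadratic form. Then this form is positive semidefinite.
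\end{lem}

\begin{proof}
By Bernstein's inequality, polynomials of degree $O(k)$ which are uniformly bounded on the square are uniformly bounded on the complex bidisc $|X_1|,|X_2|\le1$. The polynomial $\pi_l=(1-T_k(x_l))/X_l$ equals $1$ at $X_l=0$ and lies between $0$ and $3/(1+X_l)$ on the square. Hence $|\pi_l|\ge\frac12$ on a fixed smaller bidisc.

On the square, each of the three terms of a certificate of $F$ lies between $0$ and $F$, so its product with $(\pi_1\pi_2)^2$ is bounded. The terms are therefore bounded on the smaller bidisc. Along a subsequence we obtain
\[
\lim F=\Sigma_0+X_1\Sigma_1+X_2\Sigma_2,
\]
where the $\Sigma_j$ are analytic and nonnegative on a full real neighbourhood of $0$. The limit has no constant term, so $\Sigma_0$ vanishes at $0$, and so does its gradient. The limit has no linear term, so the same holds for $\Sigma_1$ and $\Sigma_2$. The quadratic form is thus the second-order part of $\Sigma_0\ge0$.
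\end{proof}

\subsection{Two-parameter models}
Let $\Phi=(1,\varphi)$ with $\min_\X\varphi=0$ and $\max_\X\varphi=1$. Then $\det\M(\mu)$ is the variance of $\varphi$, so $\rho=\log\frac14$. Suppose that $\varphi+\eta\notin Q_k$ for some $\eta>0$. By \eqref{eq:dual} there is $L\in\LL_k$ with $L(\varphi)<-\eta$. Average $L$ with the Dirac measure at a maximizer of $\varphi$. Since $L(\varphi^2)\ge L(\varphi)^2$, the resulting determinant is at least $(1+\eta)^2/4$. Hence
\begin{equation}\label{eq:two}
\rho_k-\rho\ge2\log(1+\eta).
\end{equation}

\begin{prop}
Let $\X=[-1,1]^2$, $d=4l$ and $\varphi=(1-T_l(x_1)^2)(1-T_l(x_2)^2)$. There is an absolute constant $c>0$ such that $\rho_k-\rho\ge c(d/k)^4$ for all $l\ge1$ and $k\ge d$.
\end{prop}

\begin{proof}
Otherwise, by \eqref{eq:two}, there is a sequence of polynomials $F=(k/l)^4\varphi+\eta\in Q_k^\square$ with $\eta\to0$. By Markov's inequality, $1-T_l(x)^2\le2l^2(1-x)$ on $[-1,1]$, so $F\le\eta+4X_1X_2$ on the square. The second-order Taylor polynomial of $F$ is $\eta+4X_1X_2$. This contradicts Lemma \ref{lem:corner}.
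\end{proof}

So the rate $(d/k)^4$ is optimal in Theorems \ref{th:putinar} and \ref{th:design}. In cases b) and c) the dependence on $k$ is optimal as well, by \eqref{eq:two} and the lower bounds announced in \cite[Sections 2.4 and 2.1]{BGH}. The first of those two examples satisfies (MF). The second describes the intersection of a ball with an orthant, which has a description satisfying (MF).

\subsection{Linear regression in three variables}
We finish with a full polynomial model, as in \cite[Section 4]{DC17}. Put
\[
u=1-x_1^2,\qquad v=1-x_2^2,\qquad s=u+v,\qquad\xi=1+\frac s2-\frac{s^2}4-\frac{uv}4 .
\]
Let $\X\subset\R^3$ be defined by the constraints $u$, $v$, $w=\xi^2-x_3^2$ and $4-|x|^2$, and let $\Phi=(1,x_1,x_2,x_3)$.

\begin{prop}
These constraints satisfy LICQ, and for all large $k$,
\[
ck^{-4}\le\rho_k-\rho\le Ck^{-4},\qquad ck^{-2}\le\|\M_k-\M_\star\|_F\le Ck^{-2}.
\]
\end{prop}

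\begin{proof}
We have $3-|x|^2=f+w$ with $f=1+s-\xi^2$. Expanding gives
\begin{equation}\label{eq:f}
f-uv-\frac{u^2}8=\frac{v^2}4+\frac{u^2(2-v^2)}{16}+\frac{s^3(4-s)}{16}+\frac{(u^2v+uv^2)(2-s)}8 .
\end{equation}
The right-hand side lies in $\bigcup_kQ_k^\square$, since $2-s=x_1^2+x_2^2$ and $2-v^2=1+x_2^2+x_2^2v$. So $f\ge0$ on the square, $|x|^2\le3$ on $\X$, and the last constraint is never active. As $\xi\ge\frac34$ on the square, $\partial_3w\ne0$ wherever $w$ is active. This gives LICQ, and the upper bounds follow from Theorem \ref{th:design}.

\emph{The values.} Every design has $\tr\M(\mu)\le4$, and the uniform measure on $\{\pm1\}^3\subset\X$ has $\M(\mu)=I$. Thus $\M_\star=I$ and $\rho=0$. By uniqueness and symmetry under sign changes, $\M_k^{-1}=\mathrm{diag}(1,1+a_1,1+a_2,1+a_3)$. Put $b=-a_1-a_2-a_3$.

Substitute $x_3=\xi$ in the certificate \eqref{eq:kw} for $4-p_k$. The constraint $w$ becomes $0$, and $4-|x|^2$ becomes $1+f$, which is positive on the square. We obtain
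\[
h:=(1+a_3)f+b+(a_1-a_3)u+(a_2-a_3)v\in Q^\square_{Ck}.
\]
Evaluation at a corner gives $b\ge0$. Moreover
\[
\rho_k=b+\sum_i\big(a_i-\log(1+a_i)\big).
\]
Suppose that $k^4\rho_k\to0$ along a subsequence. Then $k^4b\to0$ and $k^2a_i\to0$. Since $f\le Cs^2$ on the square, Lemma \ref{lem:corner} applies to $F=k^4h$. By \eqref{eq:f} the limit form is $X_1^2+4X_1X_2+X_2^2$, which is indefinite. Hence $\rho_k\ge c_1k^{-4}$ for some $c_1>0$ and all large $k$.

\emph{The matrices.} Let $L$ be optimal in \eqref{eq:sdp}. Then $\rho_k\le\tr\M_k-4=-L(f+w)\le-L(f)$. For large $k$, \eqref{eq:f} therefore gives
\begin{equation}\label{eq:neg}
L(uv+u^2/8)\le-c_1k^{-4}.
\end{equation}
Put $l=\lfloor k/4\rfloor$, $T=T_l(1-2v)$, $\lambda=\sqrt{c_1}/(2k^2)$ and $\alpha=1/(16\lambda l^4)$. For $v<0$ we have $T^2\ge4l^4v^2$. So $v+\alpha+\lambda T^2$ is a nonnegative polynomial in $v$, hence SOS, and $L(u(v+\alpha+\lambda T^2))\ge0$. Also $u^2/8-\lambda uT^2+2\lambda^2T^4$ is a square, and $L(T^4)\le1$ by the Markov--Luk\'acs theorem. Together these give
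\[
L(uv+u^2/8)\ge-\alpha L(u)-2\lambda^2 .
\]
Comparing with \eqref{eq:neg}, we find $L(u)\ge c_1k^{-4}/(2\alpha)\ge ck^{-2}$. Finally, $L(u)$ is a diagonal entry of $\M_\star-\M_k$.
\end{proof}

\end{document}
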